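\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{df}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\def\E{\mathbf{E}}
\def\eps{\epsilon}
\def\M{\mathscr{M}}
\def\N{\mathscr{N}}
\def\V{\mathcal{V}}
\def\ff{\mathfrak{f}}
\def\wt{\mathrm{wt}}

\begin{document}

\title{Conductors of Cyclotomic Weil Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $n$ be a positive integer. A \emph{cyclotomic Weil number of weight~$n$} is a sum of roots of unity $\beta$ such that $\beta\overline{\beta}=n$. Gauss and Jacobi sums are examples, as are the nontrivial character values of abelian difference sets. The \emph{reduced conductor} $\ff(\beta)$ is the least $N$ such that $\xi\beta\in\Q(\zeta_N)$ for some root of unity $\xi$. Loxton~\cite{LoxTwo}, and later Kedlaya (see~\cite{SZ}), showed that there are only finitely many cyclotomic Weil numbers of each weight, up to roots of unity. Thus $\ff(\beta)$ is bounded in terms of $n$, and the problem is to say how large it can be. We prove a subexponential bound.

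\begin{theorem}\label{thm:main}
For every $\eps>0$ there is an effectively computable constant $C_\eps$ such that every cyclotomic Weil number $\beta$ of weight $n$ satisfies
$$\ff(\beta)\le \exp\bigl(C_\eps\, n^{1/2+\eps}\bigr).$$
\end{theorem}

\begin{remark}
Nothing is assumed about the factorization of $n$ or of the conductor. We do not determine the true order of growth, which may be polynomial (see \S\ref{sec:examples}).
\end{remark}

An effective form of the finiteness theorem was given by Beli, Stan and Zaharescu~\cite{BSZ}. Schmidt's field descent~\cite{Schmidt} controls the exponents of the primes in $\ff(\beta)$, but does not bound the primes themselves. For $\beta\in\Q(\zeta_p)$, the work of Leung and Schmidt on unique differences~\cite{LStwo,LSthree} gives a bound for $p$ which is exponential in $n$. To our knowledge, no subexponential bound has been published, even in that case. For recent work on arbitrary cyclotomic integers with bounded conjugates, see~\cite{BDKM}.

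The exponential arises as follows. The number $\beta$ is a sum of up to about $n$ roots of unity, the equation $\beta\overline\beta=n$ imposes linear congruences on their exponents, and one estimates a determinant of that size. We show that about $\sqrt n$ of these roots of unity suffice to express the others, up to factors whose orders involve few primes. An estimate for norms then limits the primes which those factors can contribute to the conductor.

The method also gives the correct exponent in the analogous problem for group rings. Let $G$ be a finite abelian group, and let $X\mapsto\overline X$ be the involution of $\Z[G]$ induced by inversion. A solution of $X\overline X=n$ with coefficients in $\{0,\pm1\}$ is the same thing as a $G$-invariant weighing matrix of weight $n$. Following~\cite{LSone,LStwo}, we say that $X$ is \emph{generated from} a subgroup $H$ if $X=X_1+\dots+X_s$, where the $X_i$ have disjoint supports, each $X_i$ is supported on a coset of $H$, and $X_i\overline{X_j}=0$ for $i\ne j$. Leung and Schmidt~\cite{LStwo} proved that every such weighing matrix is generated from a subgroup of order at most $2^{n-1}$.

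\begin{theorem}\label{thm:group}
Every $X\in\Z[G]$ with $X\overline X=n$ is generated from a subgroup of order at most
$$B(n)=2^{\frac32\sqrt n\,(\log_2 8n)^2}.$$
When $n\ge4$ is a power of $4$, there is a weighing matrix of weight $n$, invariant under an abelian group, which is not generated from any subgroup of order less than $7^{\sqrt n/2}$.
\end{theorem}

\section{Acknowledgments}

Several ingredients are adapted from earlier work. Lemma~\ref{lem:riesz} is a form of the Riesz product argument of Drury~\cite{Drury} and M\'ela~\cite{Mela}. Lemma~\ref{lem:loxton} is due to Loxton~\cite{LoxOne}, and rests on identities of Cassels~\cite{Cassels}. Proposition~\ref{prop:norm} combines the divisibility argument of Cilleruelo and C\'ordoba~\cite{CC} for lattice points on circles with a congruence from inertia. Lemma~\ref{lem:flat} is an argument of Mann~\cite{Mann}. Lifting relations to a lattice is the rectification method of~\cite{BLR}, which is applied to weighing matrices in~\cite{LStwo}. A square root bound of the same nature for Boolean functions is due to Sanyal~\cite{Sanyal}, and our second example is modelled on the address function from that subject.

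\section{Estimates}

Let $G$ be a finite abelian group, written multiplicatively. We regard elements of $\C[G]$ as functions on the character group of $G$. The mean $\E[F]$ of such a function is its coefficient at the identity. Given $\lambda_1,\dots,\lambda_D\in G$ and $v\in\Z^D$, we write $\lambda^v=\prod\lambda_i^{v_i}$.

\begin{df}
Let $U=U^{-1}$ be a subset of $G$ containing $1$. The elements $\lambda_1,\dots,\lambda_D$ are dissociated modulo $U$ if $\lambda^v\notin U$ for every non-zero $v\in\{0,\pm1\}^D$. A Riesz product on these elements is a function
$$P=\prod_{i=1}^D\Bigl(1+\tfrac12 z_i\lambda_i+\tfrac12\overline{z_i}\,\lambda_i^{-1}\Bigr),\qquad |z_i|\le1 .$$
\end{df}

Riesz products are non-negative. If the $\lambda_i$ are dissociated modulo $U$, then expanding the product shows that
\begin{equation}\label{eq:mean}
\E[FP]=\E[F]\qquad\text{whenever $F$ is supported on $U$.}
\end{equation}
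In particular $\E[P]=1$. If the $\lambda_i$ form a maximal subset of a set $\Sigma$ which is dissociated modulo $U$, then every element of $\Sigma$ lies in $\lambda^vU$ for some $v\in\{0,\pm1\}^D$.

\begin{lemma}\label{lem:riesz}
Let $\lambda_1,\dots,\lambda_D$ be dissociated modulo a subgroup $K$, let $F=\sum x_g\,g\in\R[G]$, and put
$$W=\sum_{C\in G/K}\ \max_{g\in C}|x_g|.$$
Suppose that $|\E[FP]|\le h$ for every Riesz product $P$ on the $\lambda_i$, and that $W\le 2^mh$ for an integer $m\ge1$. Then $\sum_i|x_{\lambda_i}|\le 6mh$.
\end{lemma}

\begin{proof}
Let $v$ range over $\{0,\pm1\}^D$, and let $|v|$ be its number of non-zero entries. The image in $\R[G/K]$ of the Riesz product with all $z_i=1$ is a non-negative function of mean one, so its coefficients are at most one. That is, $\sum_{\lambda^v\in C}2^{-|v|}\le1$ for every coset $C$.

Fix $\omega_i$ of absolute value one, and take $z_i=t\omega_i$ with $t\in[-1,1]$. Then
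$$\Phi(t):=\E[FP]=\sum_v (t/2)^{|v|}\,\omega^v\,x_{\lambda^{-v}}$$
is a polynomial, and the absolute values of its coefficients sum to at most $W$. Its truncation to degree $m$ is therefore bounded on $[-\frac12,\frac12]$ by $h+2^{-m-1}W\le\frac32h$. Bernstein's inequality at the midpoint of this interval gives
$$\frac12\Bigl|\sum_i\bigl(\omega_i\,x_{\lambda_i^{-1}}+\overline{\omega_i}\,x_{\lambda_i}\bigr)\Bigr|=|\Phi'(0)|\le 3mh.$$
Choosing first $\omega_i=\pm1$ and then $\omega_i=\pm\sqrt{-1}$, with suitable signs, we find that both $\frac12\sum|x_{\lambda_i}+x_{\lambda_i^{-1}}|$ and $\frac12\sum|x_{\lambda_i}-x_{\lambda_i^{-1}}|$ are at most $3mh$. Now add these two inequalities.
\end{proof}

\begin{lemma}\label{lem:index}
Let $\V\subset\{-4,\dots,4\}^D$, and let $V=\Z^D\cap\Q\V$. Then $\Z^D/V$ is free, and some set of at most $D$ elements of $\V$ generates a subgroup of index at most $(4\sqrt D)^D$ in $V$.
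\end{lemma}

\begin{proof}
The quotient is finitely generated and torsion free. Choose a basis of $\Q\V$ inside $\V$. The index of its span in $V$ is the greatest common divisor of its maximal minors, and Hadamard's inequality bounds these minors.
\end{proof}

\section{The mean square of a cyclotomic integer}

For a cyclotomic number $\gamma$, let $\M(\gamma)$ be the mean of $|\gamma'|^2$ over the conjugates $\gamma'$ of $\gamma$. This is a positive definite quadratic form. By the inequality of arithmetic and geometric means, $\M(\gamma)\ge1$ when $\gamma$ is a non-zero integer. For a cyclotomic integer $\gamma$, let $\N(\gamma)$ be the least number of roots of unity with sum $\gamma$. We include a proof of the form of Loxton's theorem which we need.

\begin{lemma}\label{lem:loxton}
For every $\eps>0$, we have $\N(\gamma)\ll_\eps\M(\gamma)^{1+\eps}$, with an effective constant.
\end{lemma}

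\begin{proof}
Let $\gamma\in\Z[\zeta_N]$ and $p^k\|N$, with $k\ge1$. Write $\gamma=\sum_{j=0}^{p-1}a_j\zeta_{p^k}^j$ with $a_j\in\Z[\zeta_{N/p}]$. We claim that, if $k\ge2$ or $p\ge p_0(\eps)$, the $a_j$ can be chosen so that
$$\sum_j\M(a_j)^{1+\eps}\le\M(\gamma)^{1+\eps}.$$
Since $\N(\gamma)\le\sum\N(a_j)$, induction then reduces the lemma to the case where $N$ divides the product of the primes below $p_0$. In that fixed lattice we have $\N\ll\M^{1/2}\le\M^{1+\eps}$.

If $k\ge2$, then $\M(\gamma)=\sum\M(a_j)$, and the claim is clear. If $k=1$, then
$$(p-1)\M(\gamma)=\sum_{i<j}\M(a_i-a_j),$$
and we may subtract any one $a_i$ from all the $a_j$. Both identities follow on averaging over the conjugates of $\zeta_{p^k}$ above $\Q(\zeta_{N/p})$.

Suppose then that $k=1$ and $\gamma\ne0$. View the $a_j$ as points of a Euclidean space. Translate, scale and relabel them so that $\sum a_j=0$, $\sum|a_j|^2=(p-1)/p$, and $a_0$ is the longest. With $q=2+2\eps$, we must find $i$ such that $\sum_j|a_j-a_i|^q\le1$. Let $b$ be the mean of $a_1,\dots,a_{p-1}$, and put
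$$u=|a_0-b|^2,\qquad v=\sum_{j\ge1}|a_j-b|^2,\qquad v_0=2^{-1-1/\eps}.$$
Then $u+pv/(p-1)=1$ and $|a_0|^2\le u$.

Suppose that $v\le v_0$. The mean over $i\ge1$ of
$$|a_0-a_i|^2+\frac12\sum_{j\ge1}|a_j-a_i|^2$$
is $u+v/(p-1)+v=1$. Choose $i\ge1$ for which this quantity is at most one. For $j\ge1$ we have $|a_j-a_i|^{2\eps}\le(2v)^\eps\le\frac12$, so this $i$ has the required property.

Suppose that $v>v_0$. Then $|a_j|^2\le1-v_0$ for all $j$, so $\sum|a_j|^q\le(1-v_0)^\eps$. Choose $i$ with $|a_i|^2\le1/p$. By Minkowski's inequality,
$$\Bigl(\sum_j|a_j-a_i|^q\Bigr)^{1/q}\le(1-v_0)^{\eps/q}+p^{1/q-1/2},$$
which is at most one for $p\ge p_0(\eps)$.
\end{proof}

The next result says that a Weil number which depends on $\zeta_p$ must depend on it strongly.

\begin{prop}\label{prop:norm}
Let $\beta\in\Q(\zeta_{pN})$ be a Weil number of weight $n$, where $p\ge\sqrt n$ is a prime not dividing $nN$. Let $\beta^*$ be the mean of the conjugates of $\beta$ over $K=\Q(\zeta_N)$. If $\beta\notin K$, then $\M(\beta-\beta^*)\ge\sqrt n/4$.
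\end{prop}

\begin{proof}
Let $\beta_1,\dots,\beta_d$ be the distinct conjugates over $K$, so that $d\ge2$. Consider the non-zero algebraic integer
$$\Delta=\prod_{i<j}(\beta_i-\beta_j)(\overline{\beta_i}-\overline{\beta_j}).$$
Let $v$ be a valuation with $v(n)>0$. The numbers $t_i=v(\beta_i)$ lie in $[0,v(n)]$, and $v(\overline{\beta_i})=v(n)-t_i$. The factor indexed by $(i,j)$ thus has valuation at least $v(n)-|t_i-t_j|$. By convexity, the maximum of $\sum_{i<j}|t_i-t_j|$ is attained with every $t_i$ at an endpoint, and so is at most $d^2v(n)/4$. Hence $\Delta$ is divisible by $n^{d(d-2)/4}$.

The primes above $p$ are unramified in $K/\Q$ and totally ramified in $K(\beta)/K$. Each $\beta_i-\beta_j$ is therefore divisible by $p^{1/d}$, and $\Delta$ is divisible by $p^{d-1}$. Since $p\nmid n$, the geometric mean of the absolute values of the conjugates of $\Delta$ is at least
$$n^{d(d-2)/4}\,p^{d-1}\ge n^{d(d-2)/4+(d-1)/2}\ge n^{d(d-1)/4}.$$
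The inequality of arithmetic and geometric means now gives
$$d^2\,\M(\beta-\beta^*)=\sum_{i<j}\M(\beta_i-\beta_j)\ge\binom d2\sqrt n\ge\frac{d^2}4\sqrt n.\qedhere$$
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Fix $0<\eps<1$. Implied constants are effective and depend only on $\eps$. Write $\beta=\xi_1+\dots+\xi_l$ as a sum of $l=\N(\beta)$ roots of unity, and let $L=\max(l,n,16)$. By Lemma~\ref{lem:loxton}, we have $L\ll n^{1+\eps}$.

A subsum $\gamma$ with $l'\ge1$ terms has $\N(\gamma)=l'$, by the minimality of $l$. In particular it is non-zero. By Lemma~\ref{lem:loxton} and the bound $\M(\gamma)\ge1$, there is a number $\eta$ such that all these subsums satisfy
\begin{equation}\label{eq:eta}
\M(\gamma)\ge\eta\,l',\qquad\text{where } \eta\gg L^{-\eps}\text{ and } 1/L\le\eta\le1 .
\end{equation}

Let $R$ be the product of the primes up to $L^2$. Choose a multiple $N$ of $R$ such that every $\xi_i$ lies in the group $G=\mu_N$ of $N$th roots of unity. We write $[\xi]$ for $\xi$ as an element of $\Z[G]$, and identify it with the function $j\mapsto\xi^j$ on $\Z/N\Z$. Put $f=\sum_i[\xi_i]$, so that $f(1)=\beta$.

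\begin{lemma}\label{lem:flat}
We have $|f(j)|^2=n$ whenever $(j,R)=1$.
\end{lemma}

\begin{proof}
The element $g=f\overline f-n$ is supported on at most $L^2$ points, and $g(1)=0$. Let $p^k\|N$ with $p>L^2$. A nontrivial linear relation among the $p^k$th roots of unity over $\Q(\zeta_{N/p^k})$ is given by a multiple of the $p^k$th cyclotomic polynomial of degree less than $p^k$. It therefore has at least $p$ terms. So, if we group the terms of $g$ by their $p$-primary components, each group vanishes at $j=1$.

Repeat this for all primes $p>L^2$ dividing $N$. We obtain $g=\sum_\theta[\theta]g_\theta$, where $g_\theta(1)=0$ and the orders of the roots of unity in $g_\theta$ involve only primes dividing $R$. If $(j,R)=1$, then $g_\theta(j)$ is a conjugate of $g_\theta(1)$, and so vanishes.
\end{proof}

The function $f$ may be much larger when $(j,R)>1$, so Lemma~\ref{lem:riesz} does not apply to it directly. The next two subsections deal with this.

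Let $\langle g,g'\rangle$ be the mean of $g(j)\overline{g'(j)}$ over those $j\in\Z/N\Z$ which are prime to $R$, and let $\|g\|^2=\langle g,g\rangle$. If $\xi$ has order $c$, then $\langle[\xi],1\rangle$ equals $\mu(c)/\varphi(c)$ when $c\mid R$, and is zero otherwise. In particular, the pairing is real on $\Z[G]$. If $g=\sum_Cg_C$ is the decomposition of $g\in\Z[G]$ along the cosets $C$ of $\mu_R$, then
\begin{equation}\label{eq:norm}
\|g\|^2=\sum_C\M\bigl(g_C(1)\bigr).
\end{equation}
Thus $\|g\|<1$ implies $g(1)=0$.

\subsection{Nearly orthogonal blocks}

Let $T=\lceil16\sqrt L\rceil\le L^2$. We choose a divisor $Q$ of $R$ as follows, beginning with the product of the primes up to $T$. Let $A$ be the image of $\{\xi_i\}$ in $G/\mu_Q$. A \emph{line} is a coset of $\mu_{pQ}/\mu_Q$, for a prime $p\mid R/Q$. If some line contains more than $\sqrt L+1$ points of $A$, replace $Q$ by the corresponding $pQ$, and repeat. Each step lowers $|A|$ by more than $\sqrt L$, so there are at most $\sqrt L$ steps. At the end, every line has at most $\sqrt L+1$ points of $A$, and
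\begin{equation}\label{eq:Q}
\log Q\ll\sqrt L\log L .
\end{equation}

For $\xi\in\mu_R$, let $\wt(\xi)$ be the number of primes dividing both $R/Q$ and the order of $\xi$. For $\xi\notin\mu_R$, put $\wt(\xi)=\infty$. Let $U_k=\{\xi:\wt(\xi)\le k\}$, so that $U_0=\mu_Q$. The distance $d(a,b)=\wt(a/b)$ on $G/\mu_Q$ is the Hamming distance on each coset of $\mu_R/\mu_Q\cong\prod_{p\mid R/Q}\mu_p$. Every prime dividing $R/Q$ exceeds $T$, so
\begin{equation}\label{eq:decay}
|\langle[\xi],1\rangle|\le T^{-\wt(\xi)}.
\end{equation}

For $a\in A$, let $f_a$ be the sum of those $[\xi_i]$ which lie in the class $a$. Define a matrix $E$ indexed by $A$ by setting $E_{aa}=0$ and $E_{ab}=T^{-d(a,b)}$ for $a\ne b$.

\begin{lemma}\label{lem:gram}
We have $|\langle f_a,f_b\rangle|\le E_{ab}\|f_a\|\|f_b\|$ for $a\ne b$. The operator norm of $E$ is at most $1/5$.
\end{lemma}

\begin{proof}
If $d(a,b)=\infty$, the pairing vanishes. Otherwise $f_a\overline{f_b}=[\theta]g$, where $\theta\in\mu_{R/Q}$ has weight $d(a,b)$ and $g\in\Z[\mu_Q]$. By the Chinese remainder theorem, $\langle f_a,f_b\rangle=\langle[\theta],1\rangle\langle g,1\rangle$. Since $|g|=|f_af_b|$ pointwise, the first claim follows from~\eqref{eq:decay} and the Cauchy--Schwarz inequality.

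Let $\Gamma$ be the adjacency matrix of the graph on $A$ which joins points at distance one, and let $J$ be the matrix with all entries one. The common neighbours of two adjacent points lie on the line through them. Two distinct non-adjacent points have at most two common neighbours. Hence $\Gamma^2\le LI+\sqrt L\,\Gamma+2J$ entrywise. It follows that $\|\Gamma\|^2\le3L+\sqrt L\,\|\Gamma\|$, and so $\|\Gamma\|\le3\sqrt L$. Finally, $E\le\Gamma/T+J/T^2$ entrywise, which gives $\|E\|\le\frac3{16}+\frac1{256}<\frac15$.
\end{proof}

Let $\Sigma$ be the set of those $\xi_i$ for which $\langle f,[\xi_i]\rangle\ge\eta/2$.

\begin{lemma}\label{lem:near}
Every $\xi_i$ lies in $\Sigma U_r$, where $r=3\lceil\log_2L\rceil$.
\end{lemma}

\begin{proof}
Let $l_a$ be the number of terms of $f_a$, and put $u_a=\|f_a\|$. By~\eqref{eq:eta} and~\eqref{eq:norm}, we have $1\le u_a\le l_a$ and $u_a^2\ge\eta l_a$. In particular, the vector $u=(u_a)$ has Euclidean length at most $L$. Let $S$ be the image of $\Sigma$ in $A$. For $a\notin S$, Lemma~\ref{lem:gram} gives
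$$u_a^2-u_a(Eu)_a\le\langle f,f_a\rangle\le\tfrac12\eta l_a\le\tfrac12u_a^2,$$
so $u_a\le2(Eu)_a$.

Let $A_s$ be the set of points of $A$ at distance more than $3s$ from every point of $S$, and let $y_s$ be the length of the restriction of $u$ to $A_s$. If $a\in A_{s+1}$ and $b\in A\setminus A_s$, then $d(a,b)\ge4$. Separating the contributions of $A_s$ and its complement to $Eu$, we obtain
$$y_{s+1}\le\tfrac25y_s+2L^2T^{-4}\le\tfrac25y_s+10^{-4}.$$
Thus $y_s\le(2/5)^sL+10^{-3}$, which is less than one for $s=\lceil\log_2L\rceil$. Every $u_a$ is at least one, so this $A_s$ is empty.
\end{proof}

\subsection{A small generating set}

Let $k=\lceil20\log L\rceil$, and let $\lambda_1,\dots,\lambda_D$ be a maximal subset of $\Sigma$ which is dissociated modulo $U_k$. Clearly $D\le L$.

\begin{prop}\label{prop:dim}
We have $D\ll\eta^{-1}\sqrt n\,(\log L)^3$.
\end{prop}

\begin{proof}
We remove the $j$ with $(j,R)>1$ by Brun's sieve. Let $Z(j)$ be the number of primes dividing $(j,R/Q)$, and put
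$$w(j)=\mathbf 1_{(j,Q)=1}\sum_{i=0}^{k-1}(-1)^i\binom{Z(j)}i .$$
The alternating sum is $1$ if $Z=0$, and is $\pm\binom{Z-1}{k-1}$ otherwise. Hence $F=fw$ satisfies
\begin{equation}\label{eq:sieve}
\bigl|F(j)-f(j)\mathbf 1_{(j,R)=1}\bigr|\le L\binom{Z(j)}k .
\end{equation}

The indicator function of $p\mid j$ is $p^{-1}\sum_{\theta\in\mu_p}[\theta]$. So $w$ and $\binom Zk$ are elements of $\R[G]$ supported on $U_k$. Let $P$ be any Riesz product on the $\lambda_i$. By~\eqref{eq:mean},
$$\E\left[\binom ZkP\right]=\E\binom Zk\le\frac1{k!}\Bigl(\sum_{p\le L^2}\frac1p\Bigr)^k\le\Bigl(\frac{2e\log L}k\Bigr)^k\le L^{-20}.$$
Together with~\eqref{eq:sieve} and Lemma~\ref{lem:flat}, this shows that
$$\E\bigl[|F|P\bigr]\le h:=\sqrt n+1.$$

Write $F=\sum x_\xi[\xi]$. Taking $P=1$ gives $|x_\xi|\le h$ for every $\xi$. The set $U_1$ consists of at most $L^4$ cosets of $\mu_Q$, so the support of $F$ meets at most $L^{4k+1}$ such cosets. Lemma~\ref{lem:riesz} therefore applies with $K=\mu_Q$ and $m=\lceil(4k+1)\log_2L\rceil$, and gives
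$$\sum_i|x_{\lambda_i}|\ll\sqrt n\,(\log L)^2.$$

Let $\delta=\varphi(R)/R\ge L^{-2}$. Since $\lambda_i\in\Sigma$, the inequality~\eqref{eq:sieve} also gives
$$x_{\lambda_i}\ge\delta\,\langle f,[\lambda_i]\rangle-L^{-19}\ge\delta\eta/4 .$$
By Mertens' theorem $\delta\gg1/\log L$, and the proposition follows.
\end{proof}

Put $\rho=k+r\ll\log L$. By Lemma~\ref{lem:near} and the maximality of $\{\lambda_i\}$, we may write
$$\xi_i=\lambda^{v_i}\theta_i,\qquad v_i\in\{0,\pm1\}^D,\quad\wt(\theta_i)\le\rho\qquad(1\le i\le l).$$

\begin{prop}\label{prop:rigid}
There is a multiple $M$ of $Q$, with $\log(M/Q)\ll D(\log L)^2$, such that every $\xi_i/\xi_1$ lies in $\mu_MU_{2\rho}$.
\end{prop}

\begin{proof}
Let $\V$ be the set of $v\in\{-4,\dots,4\}^D$ with $\wt(\lambda^v)\le4\rho+7$, and let $V$ be as in Lemma~\ref{lem:index}. Let $\nu_i$ be the class of $v_i$ in the free abelian group $\Z^D/V$. We use Laurent polynomials with exponents in this group, and define $g_\nu\in\Z[G]$ by
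$$\Bigl(\sum_i[\xi_i]\,t^{\nu_i}\Bigr)\Bigl(\sum_i[\xi_i^{-1}]\,t^{-\nu_i}\Bigr)-n=\sum_\nu g_\nu t^\nu .$$
Each $g_\nu$ is a sum of terms $\pm[\xi_a/\xi_b]$ with $\nu_a-\nu_b=\nu$, where we count $-n$ as $n$ terms with $a=b$. There are at most $2L^2$ terms in all.

Suppose that $[\xi_a/\xi_b]$ and $[\xi_{a'}/\xi_{b'}]$ occur for different values of $\nu$. Then $v=v_a-v_b-v_{a'}+v_{b'}$ is not in $V$, so $\wt(\lambda^v)\ge4\rho+8$. The ratio of the two terms therefore has weight at least $8$. Now $\sum_\nu g_\nu=f\overline f-n$ has norm zero by Lemma~\ref{lem:flat}. Using~\eqref{eq:decay}, we find that
$$\sum_\nu\|g_\nu\|^2=-\sum_{\nu\ne\nu'}\langle g_\nu,g_{\nu'}\rangle\le4L^4T^{-8}<1 .$$
By~\eqref{eq:norm}, every $g_\nu(1)$ vanishes. So $\sum_i\xi_it^{\nu_i}$ is a unit in a ring of Laurent polynomials over $\C$, and must be a monomial. No subsum of the $\xi_i$ vanishes, so all the $\nu_i$ are equal. That is, $v_i-v_1\in V$ for all $i$.

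By Lemma~\ref{lem:index}, at most $D$ vectors $v\in\V$ generate a subgroup of index $I\le(4\sqrt L)^D$ in $V$. Let $Q'$ be the least common multiple of $Q$ and the orders of the corresponding $\lambda^v$. Then $Q'\le QL^{2(4\rho+7)D}$. With $M=IQ'$, we have $\lambda^v\in\mu_M$ for every $v\in V$. Since $\xi_i/\xi_1=\lambda^{v_i-v_1}\theta_i/\theta_1$, this proves the proposition.
\end{proof}

\subsection{The remaining primes}

Put $\beta'=\beta/\xi_1$, and let $R'$ be the product of the primes which divide $R$ but not $nM$. By Proposition~\ref{prop:rigid}, $\beta'$ is a sum of roots of unity in $\mu_{nMR'}$, and the order of each one is divisible by at most $2\rho$ of the primes dividing $R'$.

For $p\mid R'$, let $e_p$ be the operator on $\Q(\zeta_{nMR'})$ which averages over the conjugates above $\Q(\zeta_{nMR'/p})$. The $e_p$ are commuting orthogonal projections for the form $\M$, and $e_p$ fixes every root of unity of order prime to $p$. So any product of more than $2\rho$ distinct operators $1-e_p$ kills $\beta'$. Decomposing $\beta'$ into simultaneous eigenvectors, we obtain
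$$\sum_{p\mid R'}\M(\beta'-e_p\beta')\le2\rho\,\M(\beta')=2\rho n .$$

Every $p\mid R'$ exceeds $T\ge\sqrt n$, because $Q\mid M$. By Proposition~\ref{prop:norm}, each non-zero term on the left is at least $\sqrt n/4$. There are thus at most $8\rho\sqrt n$ primes $p\mid R'$ with $e_p\beta'\ne\beta'$, and each is at most $L^2$. If $R''$ is their product, then $\beta'\in\Q(\zeta_{nMR''})$. Combining this with~\eqref{eq:Q} and Propositions~\ref{prop:dim} and~\ref{prop:rigid}, we conclude that
$$\log\ff(\beta)\ll\sqrt L\log L+\eta^{-1}\sqrt n\,(\log L)^5\ll n^{1/2+3\eps}.$$
Since $\eps$ was arbitrary, Theorem~\ref{thm:main} follows. \qed

\section{Examples}\label{sec:examples}

We give one example for each theorem. Let $q$ be a prime power such that $p=q^2+q+1$ is prime, and let $S\subset\Z/p\Z$ be a Singer difference set. It has $q+1$ elements, and every non-zero residue is a difference of two of them in exactly one way. So $\beta=\sum_{s\in S}\zeta_p^s$ has weight $q$. If $\ff(\beta)$ were prime to $p$, then the conjugates of $\beta$ would differ by roots of unity, and in particular $\overline\beta=\pm\zeta_p^c\beta$ for some $c$. This relation has fewer than $p$ terms, so it forces $-S=S+c$, contrary to the uniqueness of differences. Hence $\ff(\beta)=q^2+q+1$.

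The second example gives the lower bound in Theorem~\ref{thm:group}. Let $K$ be an elementary abelian $2$-group of order $q$. For each character $\psi$ of $K$, take a cyclic group of order $7$ with generator $y_\psi$, and let $P$ be the product of these $q$ groups. Put $G=K\times P$, and
$$Y_\psi=y_\psi\bigl(-1+y_\psi+y_\psi^2+y_\psi^4\bigr),\qquad X=\sum_\psi\Bigl(\sum_{g\in K}\psi(g)g\Bigr)Y_\psi .$$

\begin{prop}
The element $X$ is a weighing matrix of weight $n=4q^2$. If it is generated from $H$, then $|H|\ge7^q=7^{\sqrt n/2}$.
\end{prop}

\begin{proof}
The $Y_\psi$ have disjoint supports, so the coefficients of $X$ lie in $\{0,\pm1\}$. Each $\psi$ induces a homomorphism $\Z[G]\to\Z[P]$ which commutes with the involution and sends $X$ to $qY_\psi$. Since $Y_\psi\overline{Y_\psi}=4$, we have $X\overline X=4q^2$.

Let $X=\sum X_i$ be a decomposition which generates $X$ from $H$. Fix $\psi$, and let $X_i'\in\Z[P]$ be the image of $X_i$. It is supported on a coset of $H\cap P$, because $|K|$ and $|P|$ are coprime. The elements $X_i'\overline{X_i'}/n$ are orthogonal idempotents with sum one, and have coefficients in $\Z[1/2]$. The identity coefficient of an idempotent of $\Q[P]$ is the proportion of characters at which it is non-zero, and so lies in $\Z[1/7]$. Each of our idempotents is therefore $0$ or $1$, and exactly one $X_i'$ is non-zero. Thus $Y_\psi$ is supported on a coset of $H\cap P$, and $y_\psi\in H$. This holds for all $\psi$, so $H\supset P$.
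\end{proof}

\section{Group rings}

We now prove the upper bound in Theorem~\ref{thm:group}. The case $n=1$ is trivial, so let $n\ge2$. Write $X=\sum x_aa$, with support $A$. Then $\sum|x_a|\le\sum x_a^2=n$, and $|X|=\sqrt n$ at every character.

Let $\lambda_1,\dots,\lambda_D$ be a maximal subset of $A$ which is dissociated modulo $\{1\}$. Lemma~\ref{lem:riesz}, with $h=\sqrt n$ and $m=\lceil\log_2\sqrt n\rceil$, gives
$$D\le6m\sqrt n\le3\sqrt n\log_24n .$$
Write each $a\in A$ as $\lambda^{v(a)}$ with $v(a)\in\{0,\pm1\}^D$. Apply Lemma~\ref{lem:index} to the set $\V$ of those $v\in\{-4,\dots,4\}^D$ with $\lambda^v=1$, and put $H=\{\lambda^v:v\in V\}$. This group is a quotient of $V/\Z\V$. Since $D\le n$,
$$\log_2|H|\le\tfrac12D\log_216n\le\tfrac32\sqrt n\,(\log_28n)^2 .$$

For $\nu\in\Z^D/V$, let $X_\nu$ be the sum of the terms $x_aa$ with $v(a)\in\nu$. It is supported on a coset of $H$. If $a/b=a'/b'$ with $a,b,a',b'\in A$, then $v(a)-v(b)\equiv v(a')-v(b')$ modulo $V$. The equation $X\overline X=n$ therefore lifts to
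$$\Bigl(\sum_\nu X_\nu t^\nu\Bigr)\Bigl(\sum_\nu\overline{X_\nu}\,t^{-\nu}\Bigr)=n .$$
At any character of $G$, the first factor becomes a unit in a ring of Laurent polynomials over $\C$. So exactly one $X_\nu$ is non-zero at that character. Hence $X_\nu\overline{X_{\nu'}}=0$ for $\nu\ne\nu'$, and $X$ is generated from $H$. \qed

\subsection{Further applications}

The \emph{Loxton--Kedlaya rank} of~\cite{SZ,BSZ} is the rank of the multiplicative group generated by the cyclotomic Weil numbers of weight $n$.

\begin{corr}
The Loxton--Kedlaya rank is at most $\exp\bigl(O_\eps(n^{1/2+\eps})\bigr)$.
\end{corr}

\begin{proof}
The Weil numbers of weight $n$ in $\Q(\zeta_N)$ are units away from $n$. By the unit theorem, they generate a group of rank at most $N\log_22n$. Sum this over all $N$ up to the bound in Theorem~\ref{thm:main}.
\end{proof}

\begin{corr}
Let $A$ be an absolutely simple abelian variety over $\F_q$, with Frobenius $\pi$. If $\Q(\pi)/\Q$ is abelian, then $\dim A\le\exp\bigl(O_\eps(q^{1/2+\eps})\bigr)$.
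\end{corr}

\begin{proof}
By the Kronecker--Weber theorem, $\pi$ is a cyclotomic Weil number of weight $q=\ell^a$, where $\ell$ is prime. Let $N=\ff(\pi)$, and choose a root of unity $\xi$ with $\xi\pi\in\Q(\zeta_N)$. Extend $\F_q$ by the order of $\xi$. Then $A$ remains simple, and its Frobenius generates a subfield $K$ of $\Q(\zeta_N)$.

By Tate's theorem~\cite{Tate}, $2\dim A=e[K:\Q]$. Here $e$ is the least common denominator of the numbers $[K_v:\Q_\ell]\,v(\pi)/v(q)$ for $v\mid\ell$, together with $1/2$ if $K$ has a real place. Since $v(\pi)=v(\xi\pi)$, the integer $e$ divides $2a\varphi(N)$. Thus $\dim A\le aN^2$, and Theorem~\ref{thm:main} applies.
\end{proof}

Finally, McFarland's argument~\cite{McF} turns Theorem~\ref{thm:group} into a multiplier theorem. Recall that a $(v,k,\lambda)$ difference set in an abelian group $G$ of order $v$ is a subset $S$ of size $k>\lambda$ such that $S\overline S=k-\lambda+\lambda G$ in $\Z[G]$. We write $S^{(t)}$ for the image of $S$ under $g\mapsto g^t$.

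\begin{corr}
Write $k-\lambda=n_1m$ with $(n_1,v)=1$. Let $t$ be prime to $v$, and suppose that $t$ is congruent modulo the exponent of $G$ to a power of each prime dividing $n_1$. If every prime dividing $v$ exceeds $B(m^2)$, then $S^{(t)}$ is a translate of $S$.
\end{corr}

\begin{proof}
Put $X=(S^{(t)}\overline S-\lambda G)/n_1$. Its value at the trivial character is $m$, and its other character values have absolute value $m$. The automorphism $\zeta\mapsto\zeta^t$ of the field of character values fixes every prime ideal dividing $n_1$, so these values are algebraic integers. Since $(n_1,v)=1$, Fourier inversion shows that $X\in\Z[G]$.

By Theorem~\ref{thm:group}, $X$ is generated from the trivial subgroup, so $X=mg$ for some $g\in G$. Then $S^{(t)}\overline S=gS\overline S$, and $\overline S$ is invertible in $\Q[G]$.
\end{proof}

\end{document}
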